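\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\area}{area}

\begin{document}

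\title[Parametric anisotropic Weyl law]{The parametric anisotropic Weyl law and Grassmannian equidistribution of single hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every closed connected Riemannian manifold of dimension three through seven, we find smooth, connected, embedded hypersurfaces, stationary for anisotropies that tend smoothly to area, which individually become equidistributed in the Grassmannian bundle. De Rosa and Halavati had obtained equidistribution for cumulative sums, in dimension at most six. We also prove an individual equidistribution theorem for one fixed generic anisotropy near area. The main tool is a form of the anisotropic Weyl law in which each slice of a sweepout is measured with its own integrand.
\end{abstract}

\maketitle

\section{Introduction}

Min-max theory associates with a compact Riemannian manifold $(M^d,g)$ a sequence of widths $\omega_p$, its volume spectrum. When $M$ is closed and $3\le d\le7$, the work of Pitts~\cite{Pitts} and Schoen-Simon~\cite{SS} turns these numbers into smooth embedded minimal hypersurfaces. Liokumovich-Marques-Neves~\cite{LMN} showed that $p^{-1/d}\omega_p$ tends to a universal multiple of $\operatorname{Vol}(M)^{(d-1)/d}$. From this Weyl law, Irie-Marques-Neves~\cite{IMN} deduced that closed embedded minimal hypersurfaces are dense for generic metrics, and Marques-Neves-Song~\cite{MNS} that suitable sums of them equidistribute in $M$.

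Two of the questions left in \cite{MNS} motivate this paper. One asks whether tangent planes equidistribute as well. The expected limit is the probability measure $\Lambda_g$ on the bundle $G$ of unoriented tangent hyperplanes which is proportional to volume on the base and rotation invariant on the fibers. The other asks whether sums can be replaced by single hypersurfaces. In hyperbolic three-manifolds, nearly geodesic immersed minimal surfaces can converge to $\Lambda_g$; see \cite{AlAssal,KMS}. For generic metrics on three-manifolds, Jiao-Zou~\cite{JZ} proved that the tangent planes of closed embedded minimal surfaces are dense in $G$.

The closest earlier work is that of De Rosa-Halavati~\cite{DH}, who fix $g$ and perturb the integrand. Put $n=d-1$. We call $F:G\to(0,\infty)$ \emph{admissible} if it is continuous and $\varphi_x(\xi)=|\xi|F(x,\xi^\perp)$ is convex in $\xi$ for every $x$. We write $\M_F$ for the corresponding energy and $\omega_p(M,F)$ for its widths. By \cite[Theorem~1.2]{DH},
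\begin{equation}\label{eq:weyl}
 \lim_{p\to\infty}p^{-1/d}\omega_p(M,F)=\W(F):=\Big(\int_M a(F(x,\cdot))^{d/n}\,dV_g\Big)^{n/d},
\end{equation}
where $a(H)$ is the Weyl constant of an autonomous integrand $H$. For $3\le d\le6$, \cite[Theorem~1.3]{DH} then gives $F_j\to1$ in $C^\infty$ and connected, closed, embedded $F_j$-stationary hypersurfaces $\Sigma_j$ such that
\begin{equation}\label{eq:cumulative}
 \frac{|\Sigma_1|+\dots+|\Sigma_q|}{\area(\Sigma_1)+\dots+\area(\Sigma_q)}\rightharpoonup\Lambda_g .
\end{equation}
The sum comes from an average over integrands, and \eqref{eq:cumulative} does not describe the distribution of any one $\Sigma_j$.

In this paper we remove the sum and reach dimension seven. The starting point is that the lower bound in \eqref{eq:weyl} survives when the integrand varies with the slice, with no control on its modulus of continuity. Let $\cP_p$ be the class of mass-continuous $p$-sweepouts.

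\begin{thm}\label{thm:parametric}
Let $(M^d,g)$, $d\ge2$, be compact and connected, with possibly empty smooth boundary. Let $\K\subset C^0(G)$ be a compact set of admissible integrands and let $\eps>0$. There is $p_0$ such that, for every $p\ge p_0$, every $\Phi\in\cP_p$ with domain $X$, and every continuous map $X\ni z\mapsto F^z\in\K$, some $z\in X$ satisfies
\[
 \M_{F^z}(\Phi(z))\ge(1-\eps)\,\W(F^z)\,p^{1/d}.
\]
\end{thm}

This leads to Weyl laws for energies that are concave or convex, rather than linear, in the varifold. Let $\cP_p^\flat\supset\cP_p$ be the class of flat-continuous $p$-sweepouts with no concentration of mass. For one integrand the two classes give the same widths \cite[Propositions~2.1 and~2.2]{DH}, so each formula below contains \eqref{eq:weyl}.

\begin{thm}\label{thm:envelopes}
If the set $\K$ in Theorem~\ref{thm:parametric} is convex, then
\begin{align}
 \lim_{p\to\infty}p^{-1/d}\inf_{\Phi\in\cP_p}\ \sup_z\ \min_{F\in\K}\M_F(\Phi(z))&=\min_{F\in\K}\W(F),\label{eq:min}\\
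 \lim_{p\to\infty}p^{-1/d}\inf_{\Phi\in\cP^\flat_p}\ \sup_z\ \max_{F\in\K}\M_F(\Phi(z))&=\max_{F\in\K}\W(F).\label{eq:max}
\end{align}
\end{thm}

Our main geometric result is the following.

\begin{thm}\label{thm:main}
Let $(M^d,g)$ be any closed connected smooth Riemannian manifold with $3\le d\le7$. For all large $p$ there are smooth strictly elliptic integrands $F_p$, with $F_p\to1$ in $C^\infty(G)$, and smooth, closed, connected, embedded, nondegenerate $F_p$-stationary hypersurfaces $\Sigma_p$ such that
\[
 \lim_{p\to\infty}\frac1{\area(\Sigma_p)}\int_{\Sigma_p}h(x,T_x\Sigma_p)\,dA_g=\int_Gh\,d\Lambda_g
 \qquad\text{for every }h\in C^0(G).
\]
Moreover, $m_p\area(\Sigma_p)=(1+o(1))\,\omega_p(M,1)$ for some positive integers $m_p$.
\end{thm}

Summing, with repetitions if necessary, recovers \eqref{eq:cumulative}. The range $3\le d\le7$ is the whole range in which min-max hypersurfaces for area are known to be smooth for every metric.

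We can also keep the integrand fixed, provided it is generic. Set
\[
 \cN:=\{F\in C^\infty(G):\|F-1\|_{C^6}<\delta_0\},
\]
with the $C^\infty$ topology, where $\delta_0=\delta_0(M,g)>0$ is small. It is not known whether $\W$ is differentiable. We use its generalized differential $\partial\W(F)$ in the sense of Clarke~\cite{Clarke}, defined in Section~\ref{sec:differential}. This is a nonempty set of positive measures on $G$, and $\W(1)\Lambda_g\in\partial\W(1)$.

\begin{thm}\label{thm:generic}
Let $(M^d,g)$ be as in Theorem~\ref{thm:main}. For every $F$ in a residual subset of $\cN$ and every $\mu\in\partial\W(F)$, there are smooth, closed, connected, embedded $F$-stationary hypersurfaces $\Sigma_j$ with $|\Sigma_j|/\area(\Sigma_j)\rightharpoonup\mu/\mu(G)$ on $G$. In particular, for every $f\in C^0(M)$,
\begin{equation}\label{eq:density}
 \lim_{j\to\infty}\frac{\int_{\Sigma_j}f(x)F(x,T_x\Sigma_j)\,dA_g}{\int_{\Sigma_j}F(x,T_x\Sigma_j)\,dA_g}
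 =\frac{\int_Mf(x)\,a(F(x,\cdot))^{d/n}\,dV_g}{\int_Ma(F(x,\cdot))^{d/n}\,dV_g}.
\end{equation}
\end{thm}

Both theorems use a min-max construction in which the hypersurface and the integrand are found together. Let $B\subset\cN$ be compact, convex and finite-dimensional, and let $\pi:B\to\R$ be continuous and strictly convex. For a varifold $V$ put
\begin{equation}\label{eq:E}
 \E(V):=\min_{F\in B}\big(\M_F(V)+\pi(F)\big).
\end{equation}
The minimizer $F_V$ is unique, and therefore depends continuously on $V$.

\begin{thm}\label{thm:realization}
Let $(M^d,g)$ be as in Theorem~\ref{thm:main}, fix $p\ge1$, and set $L=\inf_{\Phi\in\cP_p}\sup\E\circ\Phi$. Let $\Phi_j\in\cP_p$ satisfy $\sup\E\circ\Phi_j\to L$, and let $\eps_j\downarrow0$. Along a subsequence there are slices $T_j$ of $\Phi_j$ such that
\[
 \E(T_j)\ge L-\eps_j,\qquad |T_j|\rightharpoonup V=\sum_im_i|\Sigma_i|,
\]
where the $m_i$ are positive integers and the $\Sigma_i$ form a finite, possibly empty, family of disjoint smooth closed embedded $F_V$-stationary hypersurfaces.
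\end{thm}

When $B$ is a point, this extends the smooth realization theorem \cite[Theorem~1.4]{DH} to $d=7$. That case relies on the stable Bernstein theorem of Hong-Li-Wang~\cite{HLW} and its anisotropic version by Ji-Sheng~\cite{JS}.

We stress two limitations. As in \cite{DH}, the hypersurfaces in Theorem~\ref{thm:main} need not be minimal for area, so we do not settle the Grassmannian question of \cite{MNS} for generic Riemannian metrics. Also, the hypersurfaces of \cite{DH} are components of varifolds that attain a width exactly, whereas ours attain the widths only asymptotically.

\subsection{Organization and main ideas of the proof}
The argument is divided into three parts.

\medskip
\noindent\textbf{Part 1: The parametric Weyl law.}
If one covers $\K$ by small sets and applies the Lusternik-Schnirelmann argument over each of them, a fixed proportion of the index is lost. Instead we split $M$ into $K$ regions of equal Weyl weight, and discretize the integrand differently for each region. We use shifted grids, a device from dimension theory that goes back to Kolmogorov and Ostrand~\cite{Ostrand}. The open cells of one grid are disjoint, so they cost no index. A given integrand lies on the walls of a bounded number of grids, so only a bounded number of the $K$ regions is wasted. For \eqref{eq:max} we add a parameter to the join construction of \cite{DH} and pass to a fixed point set.

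\medskip
\noindent\textbf{Part 2: Equidistribution of single hypersurfaces.}
By patching integrands on disjoint regions of $M$, we turn any $\mu\in\partial\W(F)$ into an approximate differential of $\W$ at a nearby integrand. We then apply Theorem~\ref{thm:realization} with a penalty $\pi$ whose differential is close to $-p^{1/d}\mu$. If $F_V$ is interior to $B$, the first order condition in \eqref{eq:E} says that $p^{-1/d}V$ is close to $\mu$. Theorem~\ref{thm:parametric} and Struwe's monotonicity trick~\cite{Struwe} provide such a $V$. Its support is connected, since otherwise there would be a stable hypersurface that $V$ does not cross.

\medskip
\noindent\textbf{Part 3: Smooth realization.}
A deformation that lowers $\M_{F_V}$ also lowers $\E$, so the deformation arguments of Pitts apply. For regularity we use the local estimates and the gluing theorem of \cite{DH}. In dimension seven we sharpen their separation estimate to get a universal density bound at an isolated singularity, and then remove the singularity by a compactness argument.

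\subsection{Notation}
Cycles and cohomology have coefficients in $\Z_2$. We denote by $\cZ$ the space of boundaries of sets of finite perimeter, relative to $\partial M$ if this is nonempty. For $T\in\cZ$, $|T|$ is its varifold and $\M(T)$ its mass. We write $\M_F(V)=\int F\,dV$, and $\M_F(V;U)$ for the part over $U\subset M$. Functionals of varifolds are applied to cycles through $T\mapsto|T|$.

A flat-continuous map $\Phi:X\to\cZ$ on a finite cubical complex determines a double cover of $X$, formed by the two fillings of each slice. If $\alpha\in H^1(X)$ is the class of this cover, $\Phi$ is a $p$-sweepout when $\alpha^p\ne0$. Finally,
\[
 \I(F;\Omega):=\int_\Omega a(F(x,\cdot))^{d/n}\,dV_g,\qquad \I(F):=\I(F;M)=\W(F)^{d/n}.
\]
The constant $a$ is positive, monotone and one-homogeneous. Hence $a$, $\I$ and $\W$ are locally Lipschitz for the $C^0$ norm.

\part{The parametric Weyl law}

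\section{The lower bound}

We first localize the lower bound in \eqref{eq:weyl}. We use the standard fact that, if $\alpha^{q_i}$ vanishes on the open set $U_i$ for each $i$, then $\alpha^{\sum q_i}$ vanishes on $\bigcup U_i$.

\begin{lemma}\label{lem:local}
Let $F$ be admissible, let $\Omega\subset M$ be open and nonempty, and let $\eps\in(0,1)$. There is $q_0$ such that, for $q\ge q_0$ and every mass-continuous $\Phi:X\to\cZ$, the class $\alpha^q$ vanishes on the open set
\[
 \big\{z\in X:\M_F(\Phi(z);\Omega)<(1-\eps)\,\I(F;\Omega)^{n/d}q^{1/d}\big\}.
\]
\end{lemma}

\begin{proof}
Choose finitely many disjoint compact connected smooth domains $R_i\subset\Omega\setminus\partial M$ with $I:=\sum_i\I(F;R_i)>(1-\eps)\I(F;\Omega)$. Set $q_i=\lfloor q\,\I(F;R_i)/I\rfloor$. By \eqref{eq:weyl} on each $R_i$,
\[
 \sum_i\omega_{q_i}(R_i,F)=(1+o(1))\,I^{n/d}q^{1/d}.
\]
For large $q$, the set in the statement is thus covered by the open sets
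\[
 U_i=\{z:\M_F(\Phi(z);\operatorname{int}R_i)<\omega_{q_i}(R_i,F)\}.
\]
Let $Y\subset U_i$ be a finite subcomplex of a subdivision of $X$. Intersecting fillings with $R_i$ gives a flat-continuous family of relative cycles in $R_i$, parametrized by $Y$. It has the same double cover, no concentration of mass, and maximal energy below $\omega_{q_i}(R_i,F)$. By \cite[Proposition~2.1]{DH}, $\alpha^{q_i}|_Y=0$. These complexes exhaust $U_i$ and the coefficients form a field, so $\alpha^{q_i}|_{U_i}=0$. Since $\sum q_i\le q$, the lemma follows.
\end{proof}

In the next two proofs we fix $\eps>0$, integrands $F_1,\dots,F_J\in\K$, and a partition of unity $\psi=(\psi_j)$ on $\K$ such that
\begin{equation}\label{eq:psi}
 \psi_j(F)>0\quad\Longrightarrow\quad\|F-F_j\|_{C^0}<\eps .
\end{equation}
We regard $\psi$ as a map to the standard simplex $\Delta\subset\R^J$, and set $F_u=\sum_ju_jF_j$ for $u\in\Delta$. These integrands are admissible. Constants $C$ depend only on $(M,g)$ and $\K$.

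\begin{proof}[Proof of Theorem~\ref{thm:parametric}]
Put $u(z)=\psi(F^z)$. Since $\|F^z-F_{u(z)}\|_{C^0}<\eps$, it suffices to prove the assertion for $F_{u(z)}$, with $C\eps$ in place of $\eps$.

Fix an integer $K>J/\eps$ and a smooth function $f$ on $M$ whose level sets have zero volume. Define $\min f=\sigma_0(u)<\dots<\sigma_K(u)=\max f$ by requiring that the sets $\Omega_\ell(u)=\{\sigma_{\ell-1}(u)<f<\sigma_\ell(u)\}$ satisfy
\[
 \I(F_u;\Omega_\ell(u))=\I(F_u)/K,\qquad \ell=1,\dots,K.
\]
As $M$ is connected, the numbers $\sigma_\ell(u)$ are unique and continuous in $u$.

For $h>0$, let $\mathcal Q_\ell$ be the family of open cubes that meet $\Delta$ in the grid with vertices
\[
 h\Z^J+\frac{h\ell}{K}(1,\dots,1).
\]
A given coordinate of $u$ lies in $h\Z+h\ell/K$ for at most one $\ell$. Consequently,
\begin{equation}\label{eq:grids}
 \text{every $u\in\Delta$ lies in a cube of $\mathcal Q_\ell$ for at least $K-J$ values of $\ell$.}
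\end{equation}
For $Q\in\mathcal Q_\ell$ choose $u_Q\in Q\cap\Delta$ and set
\[
 \Omega_Q=\{\sigma_{\ell-1}(u_Q)+\beta<f<\sigma_\ell(u_Q)-\beta\}.
\]
Taking first $\beta$ and then $h$ small, we arrange that for every $u\in Q\cap\Delta$,
\[
 \I(F_{u_Q};\Omega_Q)\ge(1-\eps)\I(F_u)/K,\qquad \Omega_Q\subset\Omega_\ell(u),\qquad F_u\ge(1-\eps)F_{u_Q}.
\]
Choose $p_0$ so that, for $p\ge p_0$, Lemma~\ref{lem:local} applies with $q=\lfloor p/K\rfloor$ to the finitely many pairs $(F_{u_Q},\Omega_Q)$, and $Kq\ge(1-\eps)p$. None of these choices involves $\Phi$ or the map $z\mapsto F^z$.

For each $\ell$ consider
\[
 U_\ell=\bigcup_{Q\in\mathcal Q_\ell}\Big\{z:u(z)\in Q,\ \ \M_{F_{u_Q}}(\Phi(z);\Omega_Q)<(1-\eps)\,\I(F_{u_Q};\Omega_Q)^{n/d}q^{1/d}\Big\}.
\]
This is a union of \emph{disjoint} open sets, and $\alpha^q$ vanishes on each of them. Hence $\alpha^q$ vanishes on $U_\ell$. Since $\alpha^{Kq}\ne0$ on $X$, there is a point $z$ outside $U_1\cup\dots\cup U_K$. The regions $\Omega_\ell(u(z))$ are disjoint, so \eqref{eq:grids} gives
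\[
 \M_{F_{u(z)}}(\Phi(z))\ge(K-J)(1-\eps)^3\Big(\frac{\I(F_{u(z)})}K\Big)^{n/d}q^{1/d}
 \ge(1-C\eps)\,\W(F_{u(z)})\,p^{1/d}.\qedhere
\]
\end{proof}

\section{Concave and convex energies}

The results of this section are not needed in Parts 2 and 3.

\begin{proof}[Proof of Theorem~\ref{thm:envelopes}]
The upper bound in \eqref{eq:min} and the lower bound in \eqref{eq:max} follow from \eqref{eq:weyl}. Let $\Phi\in\cP_p$. By mass continuity, a minimizing integrand for one slice is almost minimizing for nearby slices. Since $\K$ is convex, a partition of unity gives a continuous map $z\mapsto F^z\in\K$ with $\M_{F^z}(\Phi(z))\le\min_\K\M_F(\Phi(z))+1$. Theorem~\ref{thm:parametric} now proves \eqref{eq:min}. It remains to prove the upper bound in \eqref{eq:max}.

\emph{Step 1: a family of joins.}
We use the construction of \cite[Section~4]{DH}. Cover $M$ by small coordinate cubes $f_i:[0,1]^d\to M$, $1\le i\le N$, with small overlap, allowing them to protrude into a collar if $\partial M\ne\emptyset$. Let $H_{ij}$ be $F_j$ frozen at a point of the $i$-th cube and multiplied by the power $n/d$ of the volume of that cube. For a fine enough cover,
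\[
 \M_{F_j}((f_i)_\#T)\le(1+\eps)\M_{H_{ij}}(T),\qquad \sum_ia(H_{ij})^{d/n}\le(1+\eps)\I(F_j).
\]
Fix $K>NJ/\eps$. For large $q$, take mass-continuous $q$-sweepouts $\Phi_{ij}$ of the unit cube with $\sup\M_{H_{ij}}\circ\Phi_{ij}\le(1+\eps)a(H_{ij})q^{1/d}$. Let $\widetilde X$ be the product of their double covers, and let $Z$ be the quotient of the join $\widetilde X^{*K}$ by the diagonal involution. The class $\alpha$ of this cover satisfies $\alpha^{Kq}\ne0$, by the product and join formulas used in \cite[Section~4.3]{DH}.

Let $u\in\Delta$, and represent a point $z$ of the join by $(t_\ell,x_\ell)_{\ell\le K}$, with $\sum t_\ell=N$ and $x_\ell\in\widetilde X$. Cut $[0,N]$ into consecutive intervals of lengths $t_\ell$. Independently, cut each $[i-1,i]$ into consecutive intervals of lengths $u_j$. The common refinement consists of intervals of lengths $w_{ij\ell}$. At most $K+NJ$ of these are nonzero, and $\sum_\ell w_{ij\ell}=u_j$. Each interval determines a slab in the $i$-th cube.

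By \cite[Proposition~4.3]{DH} there are maps $T_w$ from sets in the unit cube to sets in the slab of width $w\in[0,1]$ with the following properties. They are jointly continuous in $L^1$, commute with complementation, and preserve the absence of mass concentration. For every admissible autonomous $H$ they satisfy $\M_H(\partial T_wS)\le w^{n/d}\M_H(\partial S)+C(H)$. In the slab labelled $(i,j,\ell)$ we place the image under $T_{w_{ij\ell}}$ of the filling of $\Phi_{ij}$ selected by $x_\ell$. We transfer these sets to $M$, trimming the overlaps of the cubes, and take the boundary.

This defines a flat-continuous $\Psi:\Delta\times Z\to\cZ$ with no concentration of mass, whose class is $\alpha$. For $1\le k\le J$,
\begin{equation}\label{eq:proxy}
 \M_{F_k}(\Psi(u,z))\le(1+\eps)e_k(u,z)+C_1,\qquad
 e_k(u,z):=\sum_{i,j,\ell}w_{ij\ell}^{n/d}\,\M_{H_{ik}}(\Phi_{ij}(x_\ell)),
\end{equation}
where $C_1$ does not depend on $q$. The functions $e_k$ are continuous on $\Delta\times Z$.

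\emph{Step 2: a fixed point set.}
Choose a continuous map $\theta:\Delta\times Z\to\Delta$ such that $\theta_k>0$ only where $e_k\ge\max_{k'}e_{k'}-1$. Since $\K$ is convex, the set
\[
 Y=\{(u,z):u=\psi(F_{\theta(u,z)})\}
\]
is well defined. On $Y$, \eqref{eq:psi} gives $F_\theta\le(1+C\eps)F_j$ whenever $u_j>0$. By H\"older's inequality, on $Y$ we have
\begin{align*}
 \max_ke_k-1\le\sum_k\theta_ke_k
 &\le(1+C\eps)\,q^{1/d}\sum_{i,j,\ell}w_{ij\ell}^{n/d}a(H_{ij})\\
 &\le(1+C\eps)\,q^{1/d}(K+NJ)^{1/d}\Big(\sum_{i,j}u_ja(H_{ij})^{d/n}\Big)^{n/d}\\
 &\le(1+C\eps)(Kq)^{1/d}\max_\K\W .
\end{align*}
The same bound holds, with an additional error $1$, on a polyhedral neighborhood $Y'$ of $Y$.

We check that $\alpha^{Kq}|_{Y'}\ne0$; this is an instance of Dold's fixed point transfer~\cite{Dold}. Extend $\theta$ to $\R^J\times Z$ by retracting $\R^J$ onto $\Delta$. The map $(u,z)\mapsto u-\psi(F_{\theta(u,z)})$ vanishes exactly on $Y$ and is properly homotopic to $(u,z)\mapsto u$. Hence the Thom class of $\R^J\times Z\to Z$ comes from a class supported on $Y$. If $\alpha^{Kq}$ vanished near $Y$, its product with the Thom class would vanish, contrary to the Thom isomorphism.

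Thus $\Psi|_{Y'}\in\cP^\flat_{Kq}$. Every $F\in\K$ is $\eps$-close to some $F_k$. We conclude from \eqref{eq:proxy} by taking $q=\lceil p/K\rceil$ and letting $p\to\infty$ and then $\eps\to0$.
\end{proof}

\part{Equidistribution of single hypersurfaces}

\section{The generalized differential of the Weyl functional}\label{sec:differential}

From now on $M$ is closed and $3\le d\le7$. We take $\delta_0$ so small that all members of $\cN$ are uniformly elliptic. For $F\in\cN$ and $h\in C^\infty(G)$ define
\[
 \W^\circ(F;h):=\limsup_{F'\to F,\ t\downarrow0}\frac{\W(F'+th)-\W(F')}t,
\]
where $F'\to F$ in $C^\infty$. This function of $h$ is sublinear and at most $C\sup h^+$. We let $\partial\W(F)$ be the set of linear functionals that it dominates. This set is nonempty by the Hahn-Banach theorem, and its elements are positive measures on $G$. We write $\mu(h)=\int h\,d\mu$.

For a field $A$ of endomorphisms of $TM$, define a function on $G$ by
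\[
 \mathsf S_FA(x,\nu^\perp):=\varphi_x(\nu)\tr A-\langle\nu,A\,D\varphi_x(\nu)\rangle,\qquad|\nu|=1.
\]
The first variation of $\M_F$ along a vector field $Y$ is
\begin{equation}\label{eq:first}
 \delta_FV[Y]=\int_G\big(\mathsf S_F(\nabla Y)+\langle\nabla_x\varphi_x(\nu),Y\rangle\big)\,dV .
\end{equation}

\begin{lemma}\label{lem:stress}
We have $\W(1)\Lambda_g\in\partial\W(1)$. If $F\in\cN$ and $\mu\in\partial\W(F)$, then
\begin{equation}\label{eq:stress}
 \mu(\mathsf S_FA)=\int_MP\tr A\,dV_g,\qquad P(x):=\frac nd\,\W(F)^{-1/n}a(F(x,\cdot))^{d/n},
\end{equation}
for every bounded Borel field $A$. In particular, $F\mu$ projects to the measure $\frac dnP\,dV_g$ on $M$.
\end{lemma}

\begin{proof}
Let $h$ be smooth and polynomial of bounded degree on the fibers. By \cite[Proposition~6.2]{DH}, the number $\W(1)\Lambda_g(h)$ lies in the closed convex hull of limits of derivatives of $\W$ in the direction $h$, taken at integrands tending smoothly to $1$. Hence $\W(1)\Lambda_g(h)\le\W^\circ(1;h)$. Such $h$ are dense in $C^0(G)$, which proves the first assertion.

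For an autonomous integrand $H$ and $R\in GL(d)$, let $R^*H$ be the integrand defined by $\M_{R^*H}(T)=\M_H(R_\#T)$. Its widths on the unit cube are those of $H$ on the image of the cube. By \cite[Theorem~1.1]{DH}, $a(R^*H)=|\det R|^{n/d}a(H)$. For smooth $A$ we apply this in each fiber with $R=e^{tA(x)}$, and obtain
\[
 \I\big((e^{tA})^*F'\big)=\int_Me^{t\tr A}\,a(F'(x,\cdot))^{d/n}\,dV_g .
\]
Moreover, $(e^{tA})^*F'=F'+t\,\mathsf S_FA+O(t^2+t\|F'-F\|_{C^1})$ in $C^0$. It follows that $\W^\circ(F;\mathsf S_FA)=\int P\tr A\,dV_g$. Using both $A$ and $-A$ gives \eqref{eq:stress} for smooth $A$, and hence for bounded Borel $A$. The last assertion is the case $A=f\operatorname{Id}$, for which $\mathsf S_FA=nfF$.
\end{proof}

An element of $\partial\W(F)$ is in general an average of derivatives taken at different integrands. The locality of $\I$ lets us replace this average by one integrand.

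\begin{proposition}\label{prop:patch}
Let $F\in\cN$ and $\mu\in\partial\W(F)$. Let $E\subset C^\infty(G)$ be a finite-dimensional subspace with a Euclidean norm, let $\mathcal U\subset\cN$ be an open neighborhood of $F$, and let $\eta>0$. There are $F'$ and $r>0$ such that, for all $e\in E$ with $|e|\le r$,
\begin{equation}\label{eq:approx}
 F'+e\in\mathcal U,\qquad|\W(F'+e)-\W(F')-\mu(e)|\le\eta r .
\end{equation}
\end{proposition}

\begin{proof}
Call $F'\in\cN$ \emph{good} if, for almost every $x\in M$, the Lipschitz function $E\ni e\mapsto a((F'+e)(x,\cdot))^{d/n}$ is differentiable at $0$. Denote the differential by $\xi_{F'}(x)$. The fields $\xi_{F'}$ are uniformly bounded in $L^\infty(M;E^*)$, and $\int\xi_{F'}$ is the differential of $\I$ at $F'$ along $E$. By the theorems of Rademacher and Fubini, almost every point of $\cN$ in any translate of $E$ is good.

Let $\Xi$ be the set of weak-$*$ limits of $\xi_{F_j}$ along good sequences $F_j\to F$, and put $\zeta=\frac dn\W(F)^{1/n}\mu|_E$. We claim that $\zeta$ lies in the closed convex hull of $\{\int\xi:\xi\in\Xi\}$. Otherwise there are $h\in E$ and $c<\zeta(h)$ such that $\int\xi_{F'}(h)\le c$ for all good $F'$ near $F$. Integrating along almost every segment in the direction $h$, and using continuity, we get $\I(F'+th)-\I(F')\le ct$ for all $F'$ near $F$ and all small $t>0$. This gives $\W^\circ(F;h)<\mu(h)$, a contradiction.

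Given $\tau>0$, choose $\xi_1,\dots,\xi_k\in\Xi$ and convex weights $\lambda_i$ such that $|\zeta-\sum\lambda_i\int\xi_i|<\tau$. Lyapunov's convexity theorem gives a Borel partition $(M_i)$ of $M$ with $\int_{M_i}\xi_i=\lambda_i\int_M\xi_i$. Choose compact sets $K_i\subset M_i$ whose union misses volume less than $\tau$, and smooth functions $\chi_i$ on $M$ with disjoint supports and $\chi_i=1$ on $K_i$.

Let $F_{i,j}\to F$ be a good sequence defining $\xi_i$, and put
\[
 F'_j=F+\sum_i\chi_i\,(F_{i,j}-F).
\]
The cutoffs do not depend on $j$, so $F_j'\to F$ in $C^\infty$. Since $F'_j=F_{i,j}$ over $K_i$, dominated convergence gives
\[
 \limsup_{e\to0}\frac1{|e|}\Big|\I(F'_j+e)-\I(F'_j)-\sum_i\int_{K_i}\xi_{F_{i,j}}(e)\,dV_g\Big|\le C\tau .
\]
For large $j$, the functional $\sum_i\int_{K_i}\xi_{F_{i,j}}$ is within $C\tau$ of $\zeta$. Recalling that $\W=\I^{n/d}$, we obtain \eqref{eq:approx} by choosing $\tau$ small, then $j$ large, and then $r$ small.
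\end{proof}

\section{Geometric realization and equidistribution}

In this section we use Theorem~\ref{thm:realization}, whose proof occupies Part 3.

\subsection{Stationary varifolds with a prescribed limit}

\begin{proposition}\label{prop:closing}
Let $F\in\cN$ and $\mu\in\partial\W(F)$. For all large $p$ there are $F_p\in\cN$ and an $F_p$-stationary varifold $V_p$, which is a finite sum of disjoint smooth closed embedded hypersurfaces with integer multiplicities, such that $F_p\to F$ in $C^\infty$ and $p^{-1/d}V_p\rightharpoonup\mu$.
\end{proposition}

\begin{proof}
Fix $E,\mathcal U,\eta$ and take $F',r$ from Proposition~\ref{prop:patch}. For $s\in[4,8]$ consider the following energy of the form \eqref{eq:E}:
\[
 \E_s(V)=\min_{e\in E,\ |e|\le r}\Big[\M_{F'+e}(V)+p^{1/d}\Big(\frac{s\eta}r|e|^2-\mu(e)\Big)\Big].
\]
Its minimizer $e_s(V)$ is continuous in $(s,V)$. Put
\[
 \ell(s)=p^{-1/d}\inf_{\Phi\in\cP_p}\sup\E_s\circ\Phi .
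\]
This is a nondecreasing Lipschitz function of $s$.

Testing with $e=0$ and using \eqref{eq:weyl} gives $\ell(8)\le\W(F')+o(1)$ as $p\to\infty$. For the opposite bound, apply Theorem~\ref{thm:parametric} to any $\Phi\in\cP_p$ and the continuous choice $F^z=F'+e_4(\Phi(z))$. With \eqref{eq:approx}, it gives
\[
 \ell(4)\ge\min_{|e|\le r}\big(\W(F'+e)-\mu(e)\big)-o(1)\ge\W(F')-\eta r-o(1).
\]
Fix any $p$ large enough that $\ell(8)-\ell(4)\le2\eta r$. There is then a point $s\in(4,8)$ where $\ell$ is differentiable and $\ell'(s)\le\eta r/2$.

Let $s_j\downarrow s$ and $\eps_j=(s_j-s)^2$. Choose $\Phi_j\in\cP_p$ with $\sup\E_{s_j}\circ\Phi_j\le p^{1/d}\ell(s_j)+\eps_j$. Since $\E_s\le\E_{s_j}$, Theorem~\ref{thm:realization} applies to $\E_s$ and this sequence. Let $T_j$ and $V$ be the slices and the varifold that it provides. Using $e_{s_j}(T_j)$ as a competitor in the definition of $\E_s(T_j)$, we find
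\[
 p^{1/d}(s_j-s)\frac\eta r\,|e_{s_j}(T_j)|^2\le\E_{s_j}(T_j)-\E_s(T_j)\le p^{1/d}\big(\ell(s_j)-\ell(s)\big)+2\eps_j .
\]
In the limit, $|e_s(V)|^2\le r\ell'(s)/\eta\le r^2/2$. The minimizer $e_s(V)$ is therefore interior. Its first order condition reads
\[
 p^{-1/d}\int h\,dV-\mu(h)=-\frac{2s\eta}r\langle e_s(V),h\rangle\qquad\text{for all }h\in E,
\]
and the right-hand side is at most $16\eta|h|$ in absolute value. The varifold $V$ is stationary for $F'+e_s(V)\in\mathcal U$.

Now let $E$ increase through subspaces that contain $1$ and have dense union in $C^0(G)$. Let $\mathcal U$ shrink to $F$, and let $\eta$ tend to zero fast enough. At each stage all large $p$ are allowed, so a diagonal choice proves the proposition.
\end{proof}

\subsection{Connectedness}

The next proof uses the facts (R1) and (R2) recalled in Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:connected}
In Proposition~\ref{prop:closing}, the support of $V_p$ is connected for all large $p$.
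\end{lemma}

\begin{proof}
Suppose that it is disconnected along a subsequence. We first find a closed two-sided stable hypersurface $S_p$ which either is disjoint from $\spt V_p$ or covers one of its components.

Cut $M$ along $\spt V_p$. Since $M$ is connected, one of the resulting compact pieces has at least two boundary components. If one of its boundary components is stable, we take it as $S_p$. Otherwise we push each boundary component inward using the first eigenfunction of its Jacobi operator. This gives collars foliated by hypersurfaces whose $F_p$-mean curvature vector points away from the boundary. Minimize the $F_p$-perimeter among sets that contain the outer half of one collar and avoid the outer halves of the others. The divergence theorem, applied to the field $D\varphi(\nu)$ of the foliation, shows that a minimizer contains the whole first collar and avoids the other collars. Its boundary $S_p$ is thus nonempty and minimizing near itself. It is smooth by (R2), and stable.

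By (R1), the curvature of $S_p$ is bounded independently of $p$. After passing to a subsequence, there is a fixed coordinate cylinder $C$ that is divided in two by a sheet $\{x_d=u_p(x')\}$ of $S_p$, with $u_p\to u$ in $C^1$. Each component of $\spt V_p\cap C$ coincides with this sheet or is disjoint from it. Hence the part of $V_p$ over $\{x_d>u_p\}$ is $F_p$-stationary in $C$.

By Lemma~\ref{lem:stress}, the projection of $\mu$ has bounded density with respect to volume. We can therefore pass to the limit and conclude that the part of $\mu$ over $\Omega=C\cap\{x_d>u\}$ is $F$-stationary in $C$. By \eqref{eq:first} and \eqref{eq:stress},
\[
 \Big|\int_\Omega P\Div Y\,dV_g\Big|\le c\int_\Omega|Y|\,dV_g\qquad\text{for all }Y\in C^1_c(C;TM).
\]
Take $Y=\chi(x')\,\zeta\big(k(x_d-u(x'))\big)\,\partial_d$, where $\chi\ge0$ and $\zeta$ are cutoffs, $\chi\not\equiv0$ and $\zeta(0)=1$. As $k\to\infty$, the right-hand side tends to zero. The left-hand side tends to the integral of $\chi P\sqrt{\det g}\,dx'$ over the graph of $u$, which is positive. This is a contradiction.
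\end{proof}

\subsection{Proof of equidistribution}

By Lemma~\ref{lem:connected} we can write $V_p=m_p|\Sigma_p|$ with $\Sigma_p$ connected. We may also assume that $\Sigma_p$ is nondegenerate. Indeed, let $f\in C^\infty(M)$ equal the squared distance to $\Sigma_p$ near $\Sigma_p$. Then $\Sigma_p$ is stationary for $(1+\tau f)F_p$, and its Jacobi operator changes by the potential $2\tau F_p(x,T_x\Sigma_p)$. This operator is invertible for all small $\tau>0$, and we choose $\tau=\tau_p$ so small that the convergence of the integrands is preserved.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the preceding results with $F=1$ and $\mu=\W(1)\Lambda_g$, as Lemma~\ref{lem:stress} allows. We obtain $p^{-1/d}m_p|\Sigma_p|\rightharpoonup\W(1)\Lambda_g$. Taking total masses and using \eqref{eq:weyl} gives the last assertion. Dividing by the total masses gives the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
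We use a Baire argument as in \cite{IMN,MNS}. Fix a countable base of the weak topology on probability measures on $G$. For $\mathcal O$ in this base, let $\cN_{\mathcal O}$ be the set of $F\in\cN$ having a connected, closed, embedded, nondegenerate $F$-stationary hypersurface whose normalized varifold lies in $\mathcal O$. This set is open by the implicit function theorem, so its boundary is nowhere dense.

Let $F$ lie outside all these boundaries, and let $\mu\in\partial\W(F)$. If $\mu/\mu(G)\in\mathcal O$, the preceding results show that $F$ is in the closure of $\cN_{\mathcal O}$. Hence $F\in\cN_{\mathcal O}$. Letting $\mathcal O$ shrink gives the required sequence, and \eqref{eq:density} follows from Lemma~\ref{lem:stress}.
\end{proof}

\part{Smooth realization for concave energies}

\section{Preliminaries}\label{sec:prelim}

In this part we prove Theorem~\ref{thm:realization}. We write $A(s,t)=B_t(x)\setminus\overline{B_s(x)}$ when the center is understood. A varifold is \emph{regular} in an open set if it is given there by a smooth properly embedded hypersurface with locally constant positive integer multiplicity. Let $V$ be $F$-stationary and let $K\subset M$ be compact. A \emph{replacement} of $V$ in $K$ is an $F$-stationary varifold with the same energy, which agrees with $V$ outside $K$ and is regular and $F$-stable in $\operatorname{int}K$.

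For $\delta_0$ small, the following local results hold for integrands in $\cN$.

\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item \emph{Curvature and compactness} \cite[Proposition~9.2]{DH}. A two-sided stable hypersurface, properly immersed in a small ball $B_{2r}$, has curvature at most $C/r$ in $B_r$, where $C$ does not depend on its area. If $F_i\to F$ smoothly, then embedded two-sided $F_i$-stable hypersurfaces with locally bounded area converge along a subsequence to a regular $F$-stable varifold.
\item \emph{Minimizers} \cite[Theorem~II.8 and Remark~II.9]{SSA}. Boundaries that locally minimize $\M_F$ are smooth and embedded.
\item \emph{Barriers} \cite{DDH}. Let $B$ be a small geodesic ball. If $V$ is $F$-stationary in an open set $O$ and $\spt V\cap O\subset\overline B$, then $\spt V\cap O\cap\partial B=\emptyset$.
\item \emph{Gluing} \cite[Proposition~9.5]{DH}. Let $0<s<\rho<t<2\rho$, with $\rho$ small. Let $V'$ be a replacement of $V$ in $\overline{A(\rho,2\rho)}$ whose support is transverse to $\partial B_t$, and let $V''$ be a replacement of $V'$ in $\overline{A(s,t)}$. If $V''$ admits replacements in all compact subsets of a neighborhood of $\partial B_t$, then $V''$ is regular in $A(s,2\rho)$.
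\end{enumerate}

In \cite{DH}, (R1) and (R4) are stated for $d\le6$. The proof of (R1) is a blow-up argument, and it uses the dimension only through the flatness of complete two-sided stable immersions for autonomous integrands near area. For $d=7$ this flatness is \cite[Corollary~1.2]{JS}. The proof of (R4), including \cite[Proposition~9.3]{DH}, uses the upper bound on the dimension only through (R1). Thus both hold for $d=7$.

We also need two approximation results, which involve no integrand. A map into $\cZ$ is called $\mathbb F$-continuous if it is continuous both in the flat topology and in the sense of varifolds.

\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item \cite[Proposition~3.7]{MN21}. An $\mathbb F$-continuous family on a finite cubical complex is a uniform limit, in both senses, of mass-continuous families homotopic to it.
\item \cite[Theorem~3.10]{MN17}. Let $X$ be a subcomplex of a subdivision of $[0,1]^m$. Suppose that a map from its vertices to $\cZ$ changes by at most $\delta$ in mass along each edge, with $\delta$ small. Then it has a mass-continuous extension that oscillates by at most $C(M,m)\delta$ in mass on each cell.
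\end{enumerate}

\section{Almost minimizing varifolds}

We modify the definition of Pitts by allowing the integrand to vary along the approximating sequence.

\begin{definition}\label{def:am}
An \emph{$(F,\delta)$-chain} from $T\in\cZ$ in $U\subset M$ is a finite sequence $T=S_0,\dots,S_N\in\cZ$ such that, for all $k$,
\[
 \spt(S_k-T)\subset U,\qquad\M(S_k-S_{k-1})\le\delta,\qquad\M_F(S_k)\le\M_F(T)+\delta .
\]
A varifold $V$ is \emph{almost minimizing} for $F\in\cN$ in an open set $U$ if there are $T_i\in\cZ$, $F_i\to F$ in $C^\infty$, $\delta_i>0$ and $\eps_i\to0$ with the following property: $|T_i|\rightharpoonup V$, and no $(F_i,\delta_i)$-chain from $T_i$ in $U$ lowers $\M_{F_i}$ by more than $\eps_i$.
\end{definition}

\subsection{Pull tight and the combinatorial argument}

\begin{proposition}\label{prop:am}
In the setting of Theorem~\ref{thm:realization}, along a subsequence there are slices $T_j$ of $\Phi_j$ with $\E(T_j)\ge L-\eps_j$ that converge to an $F_V$-stationary varifold $V$. For each $x\in M$, this varifold is almost minimizing for $F_V$ in all sufficiently small annuli centered at $x$.
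\end{proposition}

\begin{proof}
Restrict $\Phi_j$ to the $p$-skeleton, embed this in $[0,1]^m$ with $m=2p+1$, and precompose with the retraction of a cubical neighborhood, as in \cite[Section~8]{DH}. This creates no new slices, so we may assume that all domains $X_j$ are subcomplexes of subdivisions of $[0,1]^m$. The slices have uniformly bounded mass.

\emph{Step 1: pull tight.}
Choose smooth vector fields $Y_k$, $k\ge1$, with dense span in $C^1$ and $\|Y_k\|_{C^{k+2}}\le1$. For a varifold $W$ set
\[
 c_k(W)=\delta_{F_W}W[Y_k],\qquad Y_W=-\sum_k2^{-k}c_k(W)Y_k,\qquad\gamma(W)=\sum_k2^{-k}c_k(W)^2 .
\]
Then $\delta_{F_W}W[Y_W]=-\gamma(W)$ and $\|Y_W\|_{C^2}^2\le\gamma(W)$. Let $\phi_W$ be the flow of $Y_W$ at a small time $\tau$, depending only on $M$ and the mass bound. Taylor's formula and \eqref{eq:E} give
\[
 \E((\phi_W)_\#W)\le\M_{F_W}((\phi_W)_\#W)+\pi(F_W)\le\E(W)-\tfrac\tau2\gamma(W).
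\]
Apply this deformation to each slice of $\Phi_j$. By (A1), we can approximate the result by $\Phi_j'\in\cP_p$, with error tending to zero and with $\E$ changed by less than $\eps_j/2$.

Call $z\in X_j$ \emph{high} if $\E(\Phi_j'(z))\ge L-\eps_j/2$. High points exist by the definition of $L$. Let $\mathbf C$ be the nonempty compact set of subsequential limits of $|\Phi'_j(z_j)|$ with $z_j$ high. For such points, $\E(\Phi_j(z_j))\ge L-\eps_j$ and $\gamma(\Phi_j(z_j))\to0$. Hence $\Phi_j(z_j)$ and $\Phi'_j(z_j)$ have the same limits, and each $V\in\mathbf C$ is $F_V$-stationary. It remains to find an element of $\mathbf C$ that is almost minimizing in small annuli.

\emph{Step 2: selection of annuli.}
We follow Pitts~\cite[Chapter~4]{Pitts}. Suppose that there is no such element. For each $V\in\mathbf C$ we then find $3^m$ concentric annuli in which $V$ is not almost minimizing for $F_V$, each with outer radius less than a tenth of the inner radius of the previous one. Since $W\mapsto F_W$ is continuous, there are $\beta(V)>0$ and a neighborhood of $V$ with the following property. For every $T$ with $|T|$ in this neighborhood, every $\delta>0$ and each of these annuli, some $(F_{|T|},\delta)$-chain from $T$ in the annulus lowers $\M_{F_{|T|}}$ by at least $\beta(V)$.

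Cover $\mathbf C$ by finitely many such neighborhoods and let $\beta$ be the least of the corresponding constants. Fix $j$ so large that all high slices of $\Phi:=\Phi'_j$ lie in these neighborhoods and $\sup\E\circ\Phi<L+\beta/2$. Write $F^z=F_{|\Phi(z)|}$. Given $\delta>0$, subdivide $X_j$ so that on each cell $\Phi$ oscillates by at most $\delta$ in mass and $F^z$ by at most $\delta$ in $C^0$.

Each high vertex comes with a list of $3^m$ annuli, and it shares a cell with fewer than $3^m$ other vertices. We select one annulus from each list so that vertices sharing a cell receive disjoint annuli. Among all annuli still listed at unassigned vertices, take one with least outer radius and assign it to its vertex. It meets at most one remaining annulus in the list of each unassigned neighbor; delete that annulus and repeat. No list is exhausted.

\emph{Step 3: the competitor.}
For each high vertex $y$, take an $(F^y,\delta)$-chain $\Phi(y)+D^y_k$, $0\le k\le N$, in the selected annulus that lowers $\M_{F^y}$ by at least $\beta$. Repeating terms, we may use the same $N$ for all $y$. Choose continuous functions $b_y:X_j\to[0,1]$, one for each vertex, supported in its open star and with $\max_yb_y\equiv1$. Define
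\[
 \Theta(z)=\Phi(z)+\sum_{y\text{ high}}D^y_{\lfloor Nb_y(z)\rfloor}.
\]
At most $2^m$ terms in the sum are nonzero, and they have disjoint supports. Using $F^z$ as a competitor in \eqref{eq:E}, we get
\[
 \E(\Theta(z))\le\E(\Phi(z))+\sum_{y\text{ high}}\Big[\M_{F^z}\big(\Phi(z)+D^y_{\lfloor Nb_y(z)\rfloor}\big)-\M_{F^z}(\Phi(z))\Big].
\]
Replacing $(F^z,\Phi(z))$ by $(F^y,\Phi(y))$ changes a bracket by at most $C\delta$. So each bracket is at most $C\delta$, and it is at most $-\beta+C\delta$ when $b_y(z)=1$. If $\E(\Phi(z))\ge L-\eps_j/4$ and $\delta$ is small, a vertex with $b_y(z)=1$ is high. Therefore
\[
 \sup\E\circ\Theta\le L-\min\{\beta/2,\eps_j/4\}+C\delta .
\]

On a fine enough further subdivision, $\Theta$ changes by at most $C\delta$ in mass along each edge. The same holds on $[0,1]\times X_j$ for the map obtained by replacing $b_y$ with $tb_y$. By (A2), this map extends from the vertices to a mass-continuous homotopy. At $t=0$ the homotopy is $C\delta$-close to $\Phi$, and hence has the same double cover. At $t=1$ it is therefore a $p$-sweepout. For small $\delta$ its maximal energy is less than $L$, a contradiction.
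\end{proof}

\subsection{Replacements}

\begin{lemma}\label{lem:flow}
Let $T\in\cZ$, $F\in\cN$ and $\delta>0$. Let $\phi_s$ be the flow of a smooth vector field supported in a compact set $K$. There is a finite sequence in $\cZ$ from $T$ to $(\phi_1)_\#T$, with steps of mass at most $\delta$, whose terms agree with $T$ outside $K$ and have energy at most $\max_{s\in[0,1]}\M_F((\phi_s)_\#T)+\delta$.
\end{lemma}

\begin{proof}
Write $(\phi_s)_\#T=\partial\Omega_s$, and fix $s$. Partition $M$ into small Lipschitz cells $Q$ whose boundaries carry no mass of $\partial\Omega_s$ and such that $\M_1(\partial\Omega_s;Q)+\area(\partial Q)<\delta/4$. As $s'\to s$, the mass and energy of $\partial\Omega_{s'}$ in each cell converge to those of $\partial\Omega_s$, and the traces on $\partial Q$ converge in $L^1$. For $s'$ near $s$ we may thus pass between $\Omega_s$ and $\Omega_{s'}$ one cell at a time, within the required bounds. Finitely many such intervals cover $[0,1]$.
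\end{proof}

\begin{proposition}\label{prop:replacement}
Let $V$ be $F$-stationary in $M$ and almost minimizing for $F$ in $U$. For every compact $K\subset U$, it has a replacement in $K$ that is again almost minimizing for $F$ in $U$.
\end{proposition}

\begin{proof}
We use the constrained minimization of \cite{Pitts,CDL}. Take $T_i,F_i,\delta_i,\eps_i$ as in Definition~\ref{def:am}. For fixed $i$, let $(T_i^k)_k$ be a minimizing sequence for $\M_{F_i}$ among the endpoints of $(F_i,\delta_i)$-chains from $T_i$ in $K$. We may assume that
\begin{equation}\label{eq:endpoints}
 \M_{F_i}(T_i)-\eps_i\le\M_{F_i}(T_i^k)\le\M_{F_i}(T_i).
\end{equation}
Let $T_i^*$ and $V_i$ be its flat and varifold limits along a subsequence.

Let $Q\subset\operatorname{int}K$ be a closed coordinate cube of side $r$. Write $T_i^k=\partial\Omega$, and let $\Omega'$ minimize the $F_i$-perimeter among sets equal to $\Omega$ outside $Q$. Comparison with $\Omega\setminus Q$ gives $\M_{F_i}(\partial\Omega';Q)\le Cr^n$. Subdivide $Q$ into tiny cubes and change $\Omega$ into $\Omega'$ one cube at a time, in lexicographic order. The steps have arbitrarily small mass. At each stage the union of the changed cubes has perimeter at most $Cr^n$, so the energy exceeds $\M_{F_i}(T_i^k)$ by at most $Cr^n$.

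If $Cr^n\le\delta_i$, it follows that $\partial\Omega'$ is an admissible endpoint. Hence $T_i^k$ minimizes in $Q$ up to an error that tends to zero as $k\to\infty$. By the standard compactness argument for minimizing sequences, $T_i^*$ minimizes in $\operatorname{int}Q$ and the energy measures converge there. Since $F_i$ is strictly elliptic, Reshetnyak's theorem gives $V_i=|T_i^*|$ in $\operatorname{int}Q$. By (R2), $V_i$ is a smooth embedded two-sided hypersurface in $\operatorname{int}K$.

Let $\phi_s$ be a flow supported in $\operatorname{int}K$. By Lemma~\ref{lem:flow}, $(\phi_s)_\#T_i^k$ is an admissible endpoint for $|s|$ small, uniformly in $k$. Thus $s=0$ is a local minimum of $\M_{F_i}((\phi_s)_\#V_i)$, and $V_i$ is $F_i$-stable in $\operatorname{int}K$.

Let $V^*$ be a limit of the $V_i$. By (R1), it is regular and $F$-stable in $\operatorname{int}K$. It agrees with $V$ outside $K$, and it has the same energy by \eqref{eq:endpoints}. Concatenating chains shows that each $T_i^k$ has the property required of $T_i$ in Definition~\ref{def:am}. Hence $V^*$ is almost minimizing in $U$.

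Finally, suppose that $\delta_FV^*[Y]<0$ for some $Y$ supported in $U$. For a fixed short time, the flow of $Y$ would lower the energy of the approximating cycles monotonically and by a fixed amount. By Lemma~\ref{lem:flow}, this contradicts almost minimization. Thus $V^*$ is stationary in $U$ and in $M\setminus K$, and so in $M$.
\end{proof}

\subsection{Regularity in punctured balls}

We recall the constancy theorem: an $F$-stationary varifold $W$ supported in a connected smooth hypersurface $\Sigma$ is a constant multiple of $|\Sigma|$. To see this, let $N$ be a local unit normal and $f$ the signed distance. Testing \eqref{eq:first} with $\chi f\,D\varphi(N)$ gives
\[
 \int\chi\,\big[\varphi(\nu)\varphi(N)-\langle D\varphi(\nu),N\rangle\langle D\varphi(N),\nu\rangle\big]\,dW=0 .
\]
The bracket is positive unless $\nu=\pm N$, so $W$ is tangent to $\Sigma$. Fields $Y$ tangent to $\Sigma$ then give $\int\Div_\Sigma(FY)\,d\|W\|=0$, which proves the claim.

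\begin{proposition}\label{prop:punctured}
Let $V$ be $F$-stationary in $M$ and almost minimizing for $F$ in all small annuli centered at $x$. For small $\rho$, it is regular and $F$-stable in $B_\rho(x)\setminus\{x\}$.
\end{proposition}

\begin{proof}
Fix $s\in(0,\rho)$. We apply Proposition~\ref{prop:replacement} with $U=A(s/2,3\rho)$. Let $V'$ be a replacement of $V$ in $\overline{A(\rho,2\rho)}$, and choose $t\in(\rho,2\rho)$ with $\partial B_t$ transverse to its support. For $\sigma\in[s,\rho)$, let $V_\sigma$ be a replacement of $V'$ in $\overline{A(\sigma,t)}$. Then $V_\sigma=V$ in $B_\sigma$, and by (R4), $V_\sigma$ is regular in $A(\sigma,2\rho)$.

By (R3), each component of a regular stationary varifold in $A(\sigma,2\rho)$ meets $A(t,2\rho)$. There both $V_\sigma$ and $V_s$ equal $V'$. Unique continuation gives
\begin{equation}\label{eq:continuation}
 V_\sigma=V_s\quad\text{in }A(\sigma,2\rho).
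\end{equation}

Put $\Sigma=\spt V_s\cap A(s,2\rho)$, and let $r$ be the distance to $x$. Take $y\in A(s,\rho)\setminus\Sigma$ and $\sigma=r(y)$. By \eqref{eq:continuation}, near $y$ the support of $V_\sigma$ lies in $\overline{B_\sigma}$. By (R3), $V_\sigma$ vanishes near $y$. Consequently every point of the locally compact set
\[
 Z=(\spt V\cap A(s,\rho))\setminus\Sigma
\]
is a local minimum of $r|_Z$, and so $r(Z)$ is countable. If $Z$ were nonempty, Baire's theorem would give an open set in which $\spt V$ is nonempty and contained in one sphere, contrary to (R3). Hence $Z=\emptyset$.

For $\sigma\in(s,\rho)$, we have shown that the support of $V_\sigma$ in $A(s,2\rho)$ lies in $\Sigma$. Every component of $\Sigma$ meets $A(t,2\rho)$, so the constancy theorem gives $V_\sigma=V_s$ in $A(s,2\rho)$. Thus $V=V_s$ in $A(s,\sigma)$. Letting $\sigma\uparrow\rho$ shows that $V$ is regular and stable in $A(s,\rho)$. Since $s$ was arbitrary, the proposition follows.
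\end{proof}

\section{Removing singularities}

\begin{thm}\label{thm:removable}
For $3\le d\le7$ there is $\delta>0$ with the following property. Let $F$ be a smooth integrand on $B_1\subset\R^d$ with $\|F-1\|_{C^6}<\delta$. Let $\Sigma$ be a smooth two-sided $F$-stable hypersurface of finite area, properly embedded in $B_1\setminus\{0\}$. Then its closure in $B_1$ is smooth and embedded.
\end{thm}

\begin{proof}
For $d\le6$ this is \cite[Theorem~10.1]{DH}, whose proof adapts the separation argument of \cite{DRHW}. Let $d=7$ and $r=|x|$. By (R1), $|A_\Sigma|\le C/r$ near the origin. We take three facts from that proof. They use the dimension only through this curvature bound, and their constants do not depend on $\Sigma$ or $F$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The Jacobi operator has the form $J=-\Div_\Sigma(A_F\nabla)+c_F$, where
\[
 |A_F-\operatorname{Id}|+r|\nabla A_F|+r|H_\Sigma|+r^2\big|c_F+|A_\Sigma|^2\big|\le C\delta .
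\]
\item Let $s$ be the least normal height of a neighboring sheet. There is $\kappa_0>0$ such that $Js\ge-C(s^2r^{-3}+sr^{-1})$ weakly on $\{s<\kappa_0r\}$. If $s\ge\kappa r$ near the origin, then the area ratios of $\Sigma$ near the origin are bounded in terms of $\kappa$.
\item If these area ratios are bounded and all blow-ups of $\Sigma$ at the origin are flat, then the singularity is removable. This rests on \cite[Appendix~A]{DDL}.
\end{enumerate}
The integral curvature estimate used in \cite{DH} to prove flatness of the blow-ups does not apply when $n=6$. We replace it by the following two steps.

\emph{Step 1: a universal density bound.}
For $r_0>0$ put $b(r)=r(1+r/r_0)^{-1/2}$. Then $b\le r$, $b/(2r)\le b'\le b/r$ and $|rb''|\le b'$. Hence
\[
 \Delta_\Sigma b\ge(n-2)\frac{b'}r-|H_\Sigma|\,b'\ge(2-C\delta)\frac b{r^2},
\]
and (a) gives $Jb\le-b/r^2$ for small $\delta$. By (b), there are $\kappa\in(0,\kappa_0)$ and $\rho>0$, independent of $\Sigma$ and $r_0$, such that
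\[
 J(\kappa b-s)\le-(1-C\kappa-C\rho)\frac{\kappa b}{r^2}\le-\frac{\kappa b}{2r^2}\qquad\text{on }\{s<\kappa b\}\cap B_\rho .
\]
By embeddedness we can choose $r_0$, depending on $\Sigma$, so small that $\kappa b<s$ near $\partial B_\rho$. Put $w=(\kappa b-s)^+$, extended by zero, so that $0\le w\le r$. Let $\chi$ vanish on $B_\tau$, equal $1$ outside $B_{2\tau}$, and satisfy $|\nabla\chi|\le2/\tau$. Stability, tested with $\chi w$, gives
\[
 \int_\Sigma\chi^2w\,\frac{\kappa b}{2r^2}\le C\int_\Sigma w^2|\nabla\chi|^2\le C\area(\Sigma\cap B_{2\tau}).
\]
Letting $\tau\to0$ shows that $w=0$. Thus $s\ge\kappa r/2$ near the origin. By (b), $\area(\Sigma\cap B_R)\le\Theta R^6$ for all small $R$, with $\Theta$ independent of $\Sigma$ and $F$.

\emph{Step 2: flatness of the blow-ups.}
By (R1) and Step 1, the support of a blow-up is properly embedded in $\R^7\setminus\{0\}$ and stable for the autonomous integrand $F(0,\cdot)$. It satisfies $|A|\le C/r$ and has area at most $\Theta R^6$ in every $B_R$. We claim that, for small $\delta$, every hypersurface with these properties is flat.

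Otherwise there are nonflat examples $\Sigma_j$ whose integrands tend to area. Put $\lambda_j=\sup r|A_{\Sigma_j}|\in(0,C]$. After a dilation, there is $y_j\in\Sigma_j$ with $|y_j|=1$ and $|A_{\Sigma_j}|(y_j)\ge\lambda_j/2$. A subsequence converges in $C^2$, with finite multiplicity, to an embedded stable minimal hypersurface in $\R^7\setminus\{0\}$ with Euclidean area growth. By Schoen-Simon~\cite{SS}, this limit is a union of hyperplanes. Hence $\lambda_j\to0$.

The sheet through $y_j$ is the graph of a function $u_j$ over an exhausting sequence of domains in $\Pi\setminus\{0\}$, where $\Pi$ is one of these hyperplanes. It solves $a_j^{kl}(Du_j)D_{kl}u_j=0$, with coefficients tending to the identity in $C^1_{\mathrm{loc}}$. Subtract from $u_j$ its first order Taylor polynomial at the point below $y_j$, and divide by $\lambda_j$. By Schauder estimates, a subsequence converges in $C^2_{\mathrm{loc}}$ to a harmonic function $u$ on $\Pi\setminus\{0\}$ with $D^2u\not\equiv0$ and $|D^2u|\le1/r$. Since $\dim\Pi=6$, the entries of $D^2u$ extend harmonically to $\Pi$. They tend to zero at infinity and therefore vanish, a contradiction.

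The theorem now follows from (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Let $T_j$ and $V$ be given by Proposition~\ref{prop:am}, and fix $x\in M$. By Proposition~\ref{prop:punctured}, $V$ is regular and $F_V$-stable in a punctured ball about $x$. Its support there has finite area, and it is two-sided because the punctured ball is simply connected. In rescaled normal coordinates, with the metric absorbed into the integrand, Theorem~\ref{thm:removable} applies once $\delta_0$ is small. By (R3), $x$ is not an isolated point of $\spt V$. Hence $\spt V$ is smooth and embedded near $x$, and $V$ is regular there by the constancy theorem.

Since $M$ is compact, $V$ is a finite sum of the required form. All restrictions on $\delta_0$ come from ellipticity, (R1)--(R4) and Theorem~\ref{thm:removable}, so they do not depend on $p$, $B$ or $\pi$.
\end{proof}

\begin{thebibliography}{99}

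\bibitem{AlAssal} {\sc Al Assal, F.} Limits of asymptotically Fuchsian surfaces in a closed hyperbolic 3-manifold. arXiv:2309.02164.

\bibitem{Clarke} {\sc Clarke, F.~H.} \emph{Optimization and Nonsmooth Analysis}. Wiley, New York, 1983.

\bibitem{CDL} {\sc Colding, T.~H., and De Lellis, C.} The min-max construction of minimal surfaces. \emph{Surv. Differ. Geom. 8} (2003), 75--107.

\bibitem{DDH} {\sc De Philippis, G., De Rosa, A., and Hirsch, J.} The area blow up set for bounded mean curvature submanifolds with respect to elliptic surface energy functionals. \emph{Discrete Contin. Dyn. Syst. 39} (2019), 7031--7056.

\bibitem{DDL} {\sc De Philippis, G., De Rosa, A., and Li, Y.} Existence and regularity of min-max anisotropic minimal hypersurfaces. arXiv:2409.15232.

\bibitem{DH} {\sc De Rosa, A., and Halavati, A.} The anisotropic Weyl law and Grassmannian equidistribution. arXiv:2610.18599.

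\bibitem{DRHW} {\sc De Rosa, A., Halavati, A., and Wang, L.} Min-max construction of anisotropic minimal surfaces with genus bound. arXiv:2606.30098.

\bibitem{Dold} {\sc Dold, A.} The fixed point transfer of fibre-preserving maps. \emph{Math. Z. 148} (1976), 215--244.

\bibitem{HLW} {\sc Hong, H., Li, H., and Wang, G.} The stable Bernstein theorem in $\R^7$. arXiv:2609.15720.

\bibitem{IMN} {\sc Irie, K., Marques, F.~C., and Neves, A.} Density of minimal hypersurfaces for generic metrics. \emph{Ann. of Math. (2) 187} (2018), 963--972.

\bibitem{JS} {\sc Ji, C., and Sheng, K.} Openness of the stable Bernstein property for anisotropic integrands. arXiv:2612.47809.

\bibitem{JZ} {\sc Jiao, X., and Zou, W.} Density of tangent planes of closed minimal surfaces in three-manifolds. arXiv:2612.46722.

\bibitem{KMS} {\sc Kahn, J., Markovi\'c, V., and Smilga, I.} Geometrically and topologically random surfaces in a closed hyperbolic three manifold. arXiv:2309.02847.

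\bibitem{LMN} {\sc Liokumovich, Y., Marques, F.~C., and Neves, A.} Weyl law for the volume spectrum. \emph{Ann. of Math. (2) 187} (2018), 933--961.

\bibitem{MN17} {\sc Marques, F.~C., and Neves, A.} Existence of infinitely many minimal hypersurfaces in positive Ricci curvature. \emph{Invent. Math. 209} (2017), 577--616.

\bibitem{MN21} {\sc Marques, F.~C., and Neves, A.} Morse index of multiplicity one min-max minimal hypersurfaces. \emph{Adv. Math. 378} (2021), 107527.

\bibitem{MNS} {\sc Marques, F.~C., Neves, A., and Song, A.} Equidistribution of minimal hypersurfaces for generic metrics. \emph{Invent. Math. 216} (2019), 421--443.

\bibitem{Ostrand} {\sc Ostrand, P.~A.} Dimension of metric spaces and Hilbert's problem 13. \emph{Bull. Amer. Math. Soc. 71} (1965), 619--622.

\bibitem{Pitts} {\sc Pitts, J.~T.} \emph{Existence and Regularity of Minimal Surfaces on Riemannian Manifolds}. Princeton University Press, Princeton, 1981.

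\bibitem{SS} {\sc Schoen, R., and Simon, L.} Regularity of stable minimal hypersurfaces. \emph{Comm. Pure Appl. Math. 34} (1981), 741--797.

\bibitem{SSA} {\sc Schoen, R., Simon, L., and Almgren, Jr., F.~J.} Regularity and singularity estimates on hypersurfaces minimizing parametric elliptic variational integrals. \emph{Acta Math. 139} (1977), 217--265.

\bibitem{Struwe} {\sc Struwe, M.} The existence of surfaces of constant mean curvature with free boundaries. \emph{Acta Math. 160} (1988), 19--64.

\end{thebibliography}
\end{document}
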